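\documentclass[10pt]{amsart}
\usepackage{amsthm, amsmath, amsfonts, amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\zb}{\overline{z}}
\DeclareMathOperator{\QD}{QD}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Unstable minimal surfaces from six points on the sphere]{Unstable minimal surfaces in products of hyperbolic surfaces from six points on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Markovi\'c, Sagman, and Smillie that, for all $g\geq 2$ and $n\geq 3$, some product of $n$ closed hyperbolic surfaces of genus $g$ contains an unstable minimal surface. The minimal surface is a cover of the Riemann sphere branched over six points, and we destabilize it by dilating two of them. The second variation of energy comes down to one residue.
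\end{abstract}
\maketitle

\section{Introduction}

\subsection{Non-uniqueness of minimal surfaces}
Fix a closed oriented surface $\Sigma_g$ of genus $g\geq 2$, with Teichm\"uller space $\mathbf{T}_g$. A maximal representation $\sigma:\pi_1(\Sigma_g)\to \mathrm{PSL}(2,\R)^n$ is the product of the holonomies of $n$ hyperbolic structures $M_1,\dots,M_n$ on $\Sigma_g$. For $S\in\mathbf{T}_g$, let $\mathbf{E}_{M_i}(S)$ be the least Dirichlet energy of a map $S\to M_i$ homotopic to the identity, and put $\mathbf{E}_\sigma=\sum_i\mathbf{E}_{M_i}$. The critical points of $\mathbf{E}_\sigma$ are the minimal surfaces in $\prod_i M_i$ in the homotopy class of the diagonal. Such a point is called unstable if $\mathbf{E}_\sigma$ has negative second derivative there along some $C^2$ path.

Schoen and Yau showed that $\mathbf{E}_\sigma$ always attains a minimum \cite{SY2}, and Schoen showed that it has no other critical point when $n=2$ \cite{Sc}. For $n\geq 3$ and large genus, Markovi\'c found examples with more than one \cite{M2}. The purpose of this paper is to give a simple proof of the following sharper result.

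\begin{thma}[Markovi\'c--Sagman--Smillie \cite{MSS}]
Given any $g\geq 2$ and $n\geq 3$, one can find a maximal representation $\sigma:\pi_1(\Sigma_g)\to\mathrm{PSL}(2,\R)^n$ for which $\mathbf{E}_\sigma$ has an unstable critical point. The associated product of hyperbolic surfaces then contains at least two minimal surfaces in the homotopy class of the diagonal.
\end{thma}

The proof in \cite{MSS} transfers instability from minimal surfaces in $\R^3$ to products of $\R$-trees, and from there to products of hyperbolic surfaces. In genus $2$ it also needs an equivariant version of this argument on a spectral curve. For $g\geq 3$, Theorem A also follows from the disproof of the Labourie conjecture by Sagman and Smillie \cite{SS}, which combines minimal surfaces in $\R^n$ with the asymptotics of Hitchin's equations.

Here we write down the destabilizing path and compute along it. No trees, Euclidean minimal surfaces, spectral curves, or convergence theorems for harmonic maps are involved, and one example serves for all $g$ and $n$. The proof consists of a criterion (Theorem B) and the example (Theorem C).

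\subsection{A criterion for instability}
Let $S$ be a Riemann surface structure on $\Sigma_g$, and let $\phi_1,\dots,\phi_n$ be elements of the space $\QD(S)$ of holomorphic quadratic differentials with $\sum_i\phi_i=0$. Some of them may vanish. For $t>0$, there is a hyperbolic structure $M_i^t$ for which the identity map $S\to M_i^t$ is harmonic with Hopf differential $t\phi_i$ (Theorem \ref{HWW}). Then $S$ is a critical point of $\mathbf{E}^t=\sum_i\mathbf{E}_{M_i^t}$.

\begin{defn}\label{variation}
A \emph{variation} of $S$ is an $n$-tuple of paths of smooth Beltrami forms
$$\mu_i^r=r\nu_i+r^2\xi_i+O(r^3),\qquad -r_0<r<r_0,$$
real analytic in $r$ for the sup norm, such that for each $r$ the forms $\mu_1^r,\dots,\mu_n^r$ all represent the same point $S_r$ of $\mathbf{T}_g$. To a variation we attach the number
$$\mathbf{L}=\sum_{i=1}^n\int_S\Big(|\phi_i||\nu_i|^2-\re(\phi_i\xi_i)\Big).$$
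\end{defn}

\begin{thmb}
For every variation of $S$ and every $t>0$,
$$\frac12\frac{d^2}{dr^2}\Big|_{r=0}\mathbf{E}^t(S_r)\leq 4t\,\mathbf{L}+8\pi(g-1)\sum_{i=1}^n\|\nu_i\|_\infty^2.$$
Thus, if $\mathbf{L}<0$, then $S$ is an unstable critical point of $\mathbf{E}^t$ for all large $t$.
\end{thmb}

\begin{remark}
The idea of taking $t$ large and using a different quasiconformal map in each factor is Markovi\'c's \cite{M2}. The condition $\mathbf{L}<0$ says that his new main inequality \cite{M1,M2} fails to second order; see also \cite{MS}. Theorem B is a quantitative form of one direction of \cite[Theorem B2]{MSS}. We prove it with an area bound in place of the pointwise convergence of energy densities used there.
\end{remark}

\subsection{Six points on the sphere}\label{six}
Put $q(z)=z^2+1$, and consider the three pairs of points
$$P_1=\{0,\infty\},\qquad P_2=\{q=0\}=\{\pm \mathrm{i}\},\qquad P_3=\{q=z\}=\{e^{\pm \mathrm{i}\pi/3}\}$$
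on the Riemann sphere $\hat{\C}$, together with the functions
\begin{equation}\label{psi}
\psi_1=\frac{1}{q(q-z)},\qquad \psi_2=-\frac{1}{z(q-z)},\qquad \psi_3=\frac{1}{zq}.
\end{equation}
These sum to zero. The quadratic differential $\psi_i\,dz^2$ is holomorphic apart from simple poles on the two pairs other than $P_i$.

The curve $y^2=zq(q-z)$ has genus $2$. Let $S$ be a connected unbranched cover of it of degree $g-1$, so that $S$ has genus $g$. The function $z$ gives a holomorphic map $p:S\to\hat{\C}$ of degree $2g-2$, with local degree $2$ at each point over $P=P_1\cup P_2\cup P_3$ and local degree $1$ elsewhere. Hence the differentials $\phi_i=p^*(\psi_i\,dz^2)$ are holomorphic on $S$.

\begin{thmc}
For these $S,\phi_1,\phi_2,\phi_3$, there is a variation with $\mathbf{L}<0$.
\end{thmc}

The surface $S_r$ is obtained by fixing $P_1$ and $P_2$ and multiplying $P_3$ by $1+r$. The reason for this choice is that, for large $t$, the $i$th factor should feel little more than the cross-ratio of the four poles of $\psi_i\,dz^2$. For $i=2,3$ this cross-ratio does not change at all. For $i=1$ it changes only at order $r^2$, and it does so in a direction that lowers the energy.

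\begin{remark}
In genus $2$, the triple $(\phi_1,\phi_2,\phi_3)$ belongs, after a change of coordinate, to the family in \cite[Section 5.3]{MSS}. That paper also passes to unbranched covers, and it uses the classical logarithmic cutoff for much the same purpose as we do. Our contribution is the explicit variation and the evaluation of $\mathbf{L}$ by a residue.
\end{remark}

\section{Preliminaries}

\subsection{Beltrami forms}
A smooth Beltrami form $\mu$ on $S$ with $\|\mu\|_\infty<1$ defines a Riemann surface structure $S_\mu$ on $\Sigma_g$, whose conformal class is locally $|dz+\mu\, d\zb|^2$. Two forms $\mu,\mu'$ represent the same point of $\mathbf{T}_g$ when some conformal map $S_\mu\to S_{\mu'}$ is homotopic to the identity. The projection from the unit ball of bounded Beltrami forms to $\mathbf{T}_g$ is holomorphic \cite[Chapters V and VI]{Ah}, so the path $S_r$ in Definition \ref{variation} is smooth.

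We use the same letter for a tensor and for its coefficient in a local coordinate $z=x+\mathrm{i}y$, and we omit $dx\,dy$ from surface integrals.

\subsection{Harmonic maps to hyperbolic surfaces}\label{harm}
Let $M$ be a hyperbolic structure on $\Sigma_g$. In a holomorphic coordinate on $S$, its metric has the form
\begin{equation}\label{metric}
e\,|dz|^2+\phi\,dz^2+\overline{\phi}\,d\zb^2.
\end{equation}
The identity map $S\to M$ has energy $\int_S e$ and Hopf differential $\phi\,dz^2$. We rely on the following classical facts.
\begin{enumerate}
\item[(a)] Exactly one harmonic map $S\to M$ is homotopic to the identity, and its energy is the minimum $\mathbf{E}_M(S)$ \cite{ES,Ha}. It is a diffeomorphism \cite{Sa,SY1}.
\item[(b)] The function $\mathbf{E}_\sigma$ is smooth and proper on $\mathbf{T}_g$. A point $S$ is critical exactly when the Hopf differentials of the harmonic maps $S\to M_i$ sum to zero, that is, when the harmonic map $S\to\prod_iM_i$ is conformal (see \cite{SY2} and \cite[Chapter 3]{Tr}).
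\end{enumerate}

\begin{thm}[Hitchin \cite{Hi}, Wan \cite{Wan}, Wolf \cite{Wo}]\label{HWW}
Every $\phi\in\QD(S)$ is the Hopf differential of the identity map $S\to M$ for some hyperbolic structure $M$ that makes this map harmonic.
\end{thm}

\section{Instability at high energy}

\subsection{Two computations with the metric}
The lemma below consists of Wolf's energy estimate \cite[Lemma 3.2]{Wo} and the Reich--Strebel formula \cite{RS}. Both take only a few lines, so we include them.

\begin{lem}\label{two}
Suppose that the identity map $S\to M$ is harmonic, and write the metric of $M$ as in \eqref{metric}. Then
\begin{equation}\label{area}
e-2|\phi|>0,\qquad \int_S(e-2|\phi|)\leq 4\pi(g-1),
\end{equation}
and for every smooth Beltrami form $\mu$ with $\|\mu\|_\infty<1$,
\begin{equation}\label{RS}
\mathbf{E}_M(S_\mu)-\mathbf{E}_M(S)\leq\int_S\frac{2e|\mu|^2-4\re(\phi\mu)}{1-|\mu|^2}.
\end{equation}
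\end{lem}

\begin{proof}
The eigenvalues of \eqref{metric} are $e\pm2|\phi|$, so $0<e-2|\phi|\leq\sqrt{e^2-4|\phi|^2}$. The last expression is the area density of $M$, and \eqref{area} follows from Gauss--Bonnet.

Next put $\omega=dz+\mu\,d\zb$, so that $dz=(\omega-\mu\overline{\omega})/(1-|\mu|^2)$. After substituting this into \eqref{metric}, the coefficient of $|\omega|^2$ is
$$\frac{e(1+|\mu|^2)-4\re(\phi\mu)}{(1-|\mu|^2)^2}.$$
The area density of $|\omega|^2$ is $1-|\mu|^2$. Therefore the identity map $S_\mu\to M$ has energy
$$\int_S\frac{e(1+|\mu|^2)-4\re(\phi\mu)}{1-|\mu|^2}.$$
This is at least $\mathbf{E}_M(S_\mu)$. Subtracting $\mathbf{E}_M(S)=\int_Se$ gives \eqref{RS}.
\end{proof}

\subsection{Proof of Theorem B}
Let $e_i$ be the coefficient $e$ in \eqref{metric} for $M_i^t$. Since every $\mu_i^r$ represents $S_r$, we may apply \eqref{RS} to the $i$th factor with $\mu=\mu_i^r$ and add the results. This gives
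$$\mathbf{E}^t(S_r)-\mathbf{E}^t(S)\leq\sum_{i=1}^n\int_S\frac{2e_i|\mu_i^r|^2-4t\re(\phi_i\mu_i^r)}{1-|\mu_i^r|^2}=ar+br^2+O(r^3),$$
where $a\in\R$ and
$$b=\sum_{i=1}^n\int_S\Big(2e_i|\nu_i|^2-4t\re(\phi_i\xi_i)\Big)=4t\,\mathbf{L}+2\sum_{i=1}^n\int_S(e_i-2t|\phi_i|)|\nu_i|^2.$$
The function $\mathbf{E}^t(S_r)$ is smooth in $r$, and by (b) its derivative vanishes at $r=0$. As $r$ takes both signs, it follows that $a=0$, and then that half the second derivative is at most $b$. By \eqref{area}, we have $b\leq 4t\,\mathbf{L}+8\pi(g-1)\sum_i\|\nu_i\|_\infty^2$. \qed

\section{The destabilizing variation}
We keep the notation of Section \ref{six}. We construct the variation, compute $\mathbf{L}$, and then deduce Theorem A.

\subsection{Cutoff functions}
Take the disks of radius $1/5$ about the five finite points of $P$, and the disk $\{|z|>2\}\cup\{\infty\}$. Their closures are disjoint. Let $D_i$ be the union of the two disks about $P_i$.

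Fix a smooth function $\theta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and let $T>0$. On each disk of $D_i$, choose a M\"obius coordinate $\zeta$ that maps it onto the unit disk and vanishes at the point of $P_i$, and set
$$\chi_i=\theta\big(-T^{-1}\log|\zeta|\big).$$
Extended by zero, $\chi_i$ is a smooth function on $\hat\C$ that has compact support in $D_i$ and equals $1$ near $P_i$. By conformal invariance and integration in polar coordinates,
\begin{equation}\label{cutoff}
\int_\C|(\chi_i)_{\zb}|^2=\frac14\int_\C|\nabla\chi_i|^2=\frac{\pi}{T}\int_1^2\theta'(u)^2\,du=O(1/T).
\end{equation}

\subsection{Moving the branch points}
Define smooth functions on $\C$ by
\begin{equation}\label{V}
V_1=(1-\chi_1)\,q,\qquad V_2=(1-\chi_2)\,z,\qquad V_3=\chi_3\,z.
\end{equation}
Because $q=0$ on $P_2$ and $q=z$ on $P_3$, all three satisfy
\begin{equation}\label{agree}
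V_i=0\ \text{ on }\{0\}\cup P_2,\qquad V_i=z\ \text{ on }P_3.
\end{equation}
Each $V_i$ is holomorphic near these five points, and is equal to $0$ or to $z$ near $\infty$. In particular, its first derivatives are bounded. So for small real $r$, the map
$$f_i^r(z)=z+rV_i(z)$$
extends to an orientation-preserving diffeomorphism of $\hat\C$ that fixes $\infty$. Its Beltrami form is
\begin{equation}\label{belt}
\frac{r(V_i)_{\zb}}{1+r(V_i)_z}=r(V_i)_{\zb}-r^2(V_i)_z(V_i)_{\zb}+O(r^3).
\end{equation}
This form is real analytic in $r$ and vanishes near $P$. Its pullback by $p$ is therefore a smooth Beltrami form on $S$, which we call $\mu_i^r$.

\begin{lem}\label{same}
For each small $r$, the forms $\mu_1^r,\mu_2^r,\mu_3^r$ represent the same point of $\mathbf{T}_g$.
\end{lem}

\begin{proof}
By \eqref{agree}, the maps $(f_i^r)^{-1}\circ f_1^r$ form an isotopy of $\hat\C$ that starts at the identity and fixes $P$ pointwise. Since $p$ is a covering over $\hat\C- P$, this lifts to an isotopy $F^r$ of $S- p^{-1}(P)$ starting at the identity, which extends to $S$ by fixing $p^{-1}(P)$. We have $(f_i^r\circ p)\circ F^r=f_1^r\circ p$. For each $j$, the map $f_j^r\circ p$ is holomorphic on $S_{\mu_j^r}$ and locally injective off $p^{-1}(P)$. Hence the homeomorphism $F^r:S_{\mu_1^r}\to S_{\mu_i^r}$ is conformal off a finite set, and so everywhere.
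\end{proof}

\subsection{Proof of Theorem C}
By Lemma \ref{same}, the $\mu_i^r$ form a variation. Since $p$ has degree $2g-2$, the expansion \eqref{belt} gives
$$\frac{\mathbf{L}}{2g-2}=\sum_{i=1}^3\int_\C\Big(|\psi_i||(V_i)_{\zb}|^2+\re\big(\psi_i(V_i)_z(V_i)_{\zb}\big)\Big).$$
Write \eqref{V} as $V_i=\eta_iX_i$, where $X_1=q$, $X_2=X_3=z$, and $\eta_i$ is the real function $1-\chi_i$ or $\chi_i$. Then $(V_i)_{\zb}=X_i(\eta_i)_{\zb}$ and $(V_i)_z=X_i(\eta_i)_z+X_i'\eta_i$. So the $i$th integrand is supported in $D_i$ and equals
\begin{equation}\label{split}
\big(|A_i|+\re A_i\big)\,|(\chi_i)_{\zb}|^2+\tfrac12\re\big(B_i\,(\eta_i^2)_{\zb}\big),
\end{equation}
where $A_i=\psi_iX_i^2$ and $B_i=\psi_iX_iX_i'$. From \eqref{psi},
$$(A_1,A_2,A_3)=\Big(\frac{q}{q-z},\frac{-z}{q-z},\frac zq\Big),\qquad (B_1,B_2,B_3)=\Big(\frac{2z}{q-z},\frac{-1}{q-z},\frac1q\Big).$$
Neither $A_i$ nor $B_i$ has a pole in $\overline{D_i}$. In particular, by \eqref{cutoff}, the first term of \eqref{split} has integral $O(1/T)$.

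For the second term we use Stokes' theorem. On a bounded disk $D$ of $D_i$, the function $\eta_i$ is constant along $\partial D$, so by Cauchy's theorem
$$\int_DB_i\,(\eta_i^2)_{\zb}=\frac1{2\mathrm{i}}\oint_{\partial D}\eta_i^2B_i\,dz=0.$$
Only the disk about $\infty$ remains. There $\eta_1=1$ on $|z|=2$ and $\eta_1=0$ for large $|z|$. Orienting the circle counterclockwise, we get
$$\int_{|z|>2}B_1\,(\eta_1^2)_{\zb}=-\frac1{2\mathrm{i}}\oint_{|z|=2}\frac{2z\,dz}{z^2-z+1}=-2\pi.$$
Altogether,
$$\frac{\mathbf{L}}{2g-2}=-\pi+O(1/T),$$
which is negative for large $T$. \qed

\subsection{Proof of Theorem A}
Take $S$, the differentials $\phi_1,\phi_2,\phi_3$, and a variation with $\mathbf{L}<0$ from Theorem C. For $3<i\leq n$, put $\phi_i=0$ and $\mu_i^r=\mu_1^r$. This does not change $\mathbf{L}$. With the variation fixed, choose $t$ large and let $\sigma$ be the product of the holonomies of $M_1^t,\dots,M_n^t$. By Theorem B, $S$ is an unstable critical point of $\mathbf{E}_\sigma=\mathbf{E}^t$.

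By (b) of Section \ref{harm}, $\mathbf{E}_\sigma$ attains its minimum at some $S'\in\mathbf{T}_g$, and $S'\neq S$ because $S$ is unstable. By (a) and (b), the harmonic maps $h$ and $h'$ from $S$ and $S'$ to $\prod_iM_i^t$ are conformal embeddings, so their images are minimal surfaces. If the images were equal, then $(h')^{-1}\circ h:S\to S'$ would be conformal. It would also be homotopic to the identity, as one sees by projecting to $M_1^t$, and this contradicts $S\neq S'$. The two minimal surfaces are therefore distinct. \qed

\end{document}
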